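\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{$P$-wave $B_c$ Meson Spectrum Via Level-Spacing Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We predict the four $B_c(1P)$ masses from measured heavy-meson masses, without fitting an interaction. We prove that the spacing ratio $(E_{1P}-E_{1S})/(E_{2S}-E_{1S})$ never decreases with the reduced mass, for every positive superposition of power-law potentials between Coulomb and linear. In all these potential models the $B_c(1P)$ centroid is then confined between $6756(2)$ and $6779(2)$ MeV, whatever the quark masses. We also prove a sharp two-sided bound on the Thomas precession term, which controls the mixing of the axial states. With estimated corrections included, the masses are $6704(11)$, $6748(11)$, $6769(10)$ and $6783(9)$ MeV for $J^P=0^+,\,1^+_1,\,1^+_2,\,2^+$, and the mixing angle is $29(6)^\circ$.
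\end{abstract}

\maketitle

\section{Introduction}

The $B_c$ family lies between charmonium and bottomonium in mass and size, and shows how heavy-quark forces act when the two masses differ. Its ground state was found by CDF \cite{CDF} and its two $2S$ states were resolved by CMS and LHCb \cite{CMS,LHCb19}. ATLAS has now observed the vector meson, with $M_{B_c^*}-M_{B_c}=64.5\pm1.4^{+1.0}_{-1.4}$ MeV \cite{ATLAS}. The $1S$ and $2S$ multiplets are therefore complete. The $1P$ multiplet is still open. LHCb sees a structure in $B_c\gamma$ described by peaks at $6704.8(6.2)$ and $6752.4(10.0)$ MeV, but cannot separate the six lines expected in it \cite{LHCb25}.

On the theoretical side there are many quark model calculations \cite{EQ,Fulcher,EFG,Godfrey,Li}. The predictions of the spin-averaged $1P$--$1S$ spacing collected in Ref.~\cite{KR} run from $417$ to $492$ MeV. Those of the mixing angle run from about $20^\circ$ to above $50^\circ$ \cite{Aliev}. A recent Bayesian study propagates parameter errors, for three chosen forms of the potential \cite{Mony}. The lattice QCD (lQCD) calculation of Ref.~\cite{Mathur} gives the scalar and one axial mass with errors of $19$ and $18$ MeV.

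Chen, Chang and Liu \cite{CCL} obtained all four $1P$ masses from the Dyson-Schwinger and Bethe-Salpeter equations (DSBSE), with errors of $15$--$18$ MeV. They assumed that the truncation error of a $B_c$ mass is the mean of the $c\bar c$ and $b\bar b$ errors, and they left the axial mixing aside. Interpolation between the two quarkonia goes back at least to Kwong and Rosner \cite{Kwong}. Its rigorous basis has been the concavity of a lowest level in the inverse reduced mass \cite{BM,Bagan}, which does not apply to level differences. Ratios of spacings were used by Quigg and Rosner to read off the exponent of a power-law potential \cite{QR}. We know of no earlier proof that the ratio considered here is monotonic in the mass.

In this article we keep the idea of calibrating the $B_c$ system on its neighbors, and replace the assumed average by inequalities that hold for a whole class of potentials. Section~\ref{model} defines the class and proves the inequalities. Section~\ref{results} gives the masses, separating the proved bounds from the estimated corrections. Section~\ref{summary} is a summary.

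\section{Our model}\label{model}

We use the Schr\"odinger equation with reduced mass $\mu$ and treat the spin-dependent forces to first order. These forces are traceless, so the $(2J+1)$-weighted centroid $\bar M$ of a multiplet is a Schr\"odinger eigenvalue plus a constant. For flavors $f,g$ the potential is
\begin{align}
V^{fg}(r)&=C^{fg}+A^{fg}\,U(r/R^{fg}),\label{eq:V}\\
U'(s)&=\int_{[0,2]} s^{-p}\,d\nu(p),\label{eq:class}
\end{align}
where $\nu$ is any nonzero finite positive measure. The class contains the Cornell and logarithmic potentials, all powers between Coulomb and linear, and all their positive sums. As in Ref.~\cite{CCL}, the strength $A>0$ and the range $R$ may depend on flavor.

We define
\begin{equation}
G=E_{1P}-E_{1S},\quad D=E_{2S}-E_{1P},\quad \rho=\frac{G}{G+D}.
\end{equation}
After rescaling $r$, the ratio $\rho$ depends on flavor only through $\lambda=2\mu AR^2$. We assume that $\lambda_{c\bar b}$ lies between $\lambda_{c\bar c}$ and $\lambda_{b\bar b}$. This is automatic for a flavor independent potential, and also when $A$ and $R$ are powers of $\mu$.

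\subsection{The spacing ratio}

\textbf{Theorem 1.} \emph{For every $U$ of the form (\ref{eq:class}), $\rho$ is a nondecreasing function of $\lambda$.}

\emph{Proof.} We use logarithmic derivatives and the counting of sign changes, the tools of the classical level-ordering theorems \cite{BGM,GM}. The radial operator is $H_l=-d^2/dr^2+l(l+1)/r^2+V$ with $V=\lambda U$. For a pure Coulomb potential $\rho=1$. Otherwise $\nabla^2V>0$ for $r>0$, which implies $E_{2S}>E_{1P}$ \cite{BGM}. Thus $D>0$ and $0<\rho<1$.

By Eq.~(\ref{eq:class}), $V'>0$, $r^2V'$ is nondecreasing, and $(rV)''=\lambda\int(2-p)r^{-p}d\nu$ is nonincreasing. The local exponent $\bar p(r)=-rV''/V'$ is the mean of $p$ with weight $r^{-p}d\nu$. It lies in $[0,2]$ and is nonincreasing, because $-r\bar p\,'$ is the variance of $p$.

We use one elementary rule repeatedly. If $\Phi$ vanishes at both ends of an interval and $\Phi'$ changes sign once, from $-$ to $+$, then $\Phi<0$ inside. This is the case when $\Phi'$ is a positive function times a strictly increasing one. For the opposite pattern $\Phi>0$.

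(i) \emph{The nodeless states.} Write a nodeless state as $u=r^Le^{-\phi}$, with $L=l+1$ and $h=\phi'$. Then
\begin{equation}\label{eq:ric}
h'+2Lh/r-h^2=E-V.
\end{equation}
At the origin $rV$ is bounded, so $h$, $rh'$ and $r^2h''$ are bounded. At infinity they grow at most like powers, while the bound states decay exponentially. This removes all boundary terms below. Equation~(\ref{eq:ric}) and its first two derivatives give
\begin{align}
(r^{2L}e^{-\phi}h)'&=r^{2L}e^{-\phi}\,(E-V),\label{eq:h0}\\
(u^2h')'&=u^2r^{-2}\,(2Lh-r^2V'),\label{eq:h1}\\
(r^2u^2h'')'&=ru^2\,[\,2h'(2h+rh')-(rV)''\,].\label{eq:h2}
\end{align}
The rule applied to Eq.~(\ref{eq:h0}) gives $h>0$. On a maximal interval with $h'<0$, the last factor in Eq.~(\ref{eq:h1}) would decrease strictly, and the rule would give $h'>0$. Hence $h'\ge0$, as is known \cite{GM}. On a maximal interval with $h''>0$, the bracket in Eq.~(\ref{eq:h2}) would increase strictly, and the rule would give $h''<0$. Hence $h$ is concave and $h-rh'\ge h(0^+)\ge0$. It follows that
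\begin{equation}\label{eq:z}
z=-r^3(h/r)'=r(h-rh')
\end{equation}
is nondecreasing, since $z'=h-rh'-r^2h''$.

(ii) \emph{The ratio of the $1P$ and $1S$ states.} Let $u_1>0$, $v>0$ and $u_2$ be the normalized $1S$, $1P$ and $2S$ functions, with $u_2<0$ near the origin. Put
\begin{equation}
X=v/u_1,\qquad Y=u_2/u_1,\qquad n=rX'/X.
\end{equation}
Then $n=1+r(h_S-h_P)$, where $h_S$ belongs to $u_1$ and $h_P$ to $v$. With $w=u_1v$, the Wronskian $u_1v'-vu_1'$ equals $wn/r$, and
\begin{align}
(wn/r)'&=w\,(2/r^2-G),\\
(w/r)'&=w\,[\,2/r^2-(h_S+h_P)/r\,].
\end{align}
The first equation and the rule give $n>0$. For a constant $c>0$, the function $\Phi_c=(n-c)w/r$ vanishes at $0$ and $\infty$. It obeys $\Phi_c'=wB_c$, where
\begin{align}
B_c&=2(1-c)/r^2+c\,(h_S+h_P)/r-G,\\
r^3B_c'&=4(c-1)-c\,(z_S+z_P).
\end{align}
By step (i), $r^3B_c'$ is nonincreasing. So $B_c$ cannot rise after it has fallen, and it cannot take the signs $+,-,+$ in this order. If $n(r_1)>c>n(r_2)$ for some $r_1<r_2$, then $\Phi_c'$ would have to take these signs. Therefore $n$ is nondecreasing.

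(iii) \emph{$X$ is a concave function of $Y$.} With $\mathcal Lf=-u_1^{-2}(u_1^2f')'$ we have
\begin{equation}
\mathcal LX=(G-2/r^2)X,\qquad \mathcal LY=(G+D)Y.
\end{equation}
The second equation reads $(u_1^2Y')'=-(G+D)u_1u_2$. As $u_2$ has one node, the rule gives $Y'>0$. Now let
\begin{equation}
Z=u_1^2(X''Y'-X'Y'')=u_1^2Y'^2\,(X'/Y')'.
\end{equation}
Using $(\mathcal Lf)'=\mathcal Lf'-2(u_1'/u_1)'f'$, we find
\begin{align}
Z'&=u_1^2\,[\,X'(\mathcal LY)'-Y'(\mathcal LX)'\,]\nonumber\\
&=u_1^2\,Y'X\,r^{-3}\,[\,(2+Dr^2)\,n-4\,].
\end{align}
The last bracket increases strictly by step (ii). Hence $Z<0$, and $dX/dY$ decreases strictly.

(iv) \emph{The derivative of $\rho$.} Consider
\begin{equation}
Q=v^2-\rho\,u_2^2-(1-\rho)\,u_1^2.
\end{equation}
It has the sign of $X-\sqrt{\rho Y^2+1-\rho}$, which is strictly concave in $Y$ and negative as $r\to0$. Since $\int Q\,dr=0$, the set where $Q>0$ is a nonempty interval $(r_1,r_2)$ with $r_1>0$.

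The virial theorem states that $E=\langle W\rangle$, with $W=V+rV'/2$. By the definition of $\rho$, this gives $\int WQ\,dr=0$. The function $W$ increases, as $W'=(3-\bar p)V'/2$. So $r_2$ is finite, for otherwise $\int[W-W(r_1)]Q\,dr$ would be positive.

Moreover $dV/dW=2/(3-\bar p)$ is nonincreasing, so $V$ is a concave function of $W$. Choose $\alpha_0+\alpha_1W$ to agree with $V$ at $r_1$ and $r_2$. Then $V-\alpha_0-\alpha_1W$ is nonnegative between these points and nonpositive outside, like $Q$. The Hellmann-Feynman theorem now gives
\begin{align}
(G+D)\,\lambda\frac{d\rho}{d\lambda}&=\int VQ\,dr\nonumber\\
&=\int(V-\alpha_0-\alpha_1W)\,Q\,dr\ge0.
\end{align}
This proves the theorem. \hfill$\square$

\subsection{The fine structure}

At order $1/m^2$ the spin-dependent interaction is \cite{EF,PV}
\begin{align}
H_{\rm SD}={}&\sum_{i=c,b}\frac{\bm L\cdot\bm S_i}{r}
\left[\frac{c_iV_1'+(c_i-\frac12)V'}{m_i^2}+\frac{c_iV_2'}{m_bm_c}\right]\nonumber\\
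&+\frac{c_bc_c}{m_bm_c}\left[\frac{S_{12}}{12}V_3+\frac{\bm S_b\cdot\bm S_c}{3}V_4\right].
\end{align}
The $c_i$ are the chromomagnetic coefficients, which we write as $c_i\propto m_i^{-\gamma}$. The Gromes relation $V_2'-V_1'=V'$ \cite{Gromes} reduces the coefficient of $\bm L\cdot\bm S_i$ in the $1P$ state to
\begin{equation}
a_i=\frac{c_i\langle V_2'/r\rangle}{\mu m_i}-\frac{\langle V'/r\rangle}{2m_i^2}.
\end{equation}

Compare the $B_c$ system with a reference quarkonium that has the same potentials and two quarks of mass $2\mu$. The radial functions coincide. Let $a$ and $t$ be the coefficients of $\bm L\cdot\bm S$ and $S_{12}$ in the reference system, and put
\begin{equation}
\delta=\frac{m_b-m_c}{m_b+m_c},\qquad \tau=\frac{\langle V'/r\rangle}{8\mu^2}.
\end{equation}
Since $2\mu/m_{c,b}=1\pm\delta$, the $B_c$ coefficients are
\begin{align}
a_{c,b}&=(1\pm\delta)^{1+\gamma}(a+\tau)-(1\pm\delta)^2\tau,\label{eq:ai}\\
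t_{c\bar b}&=(1-\delta^2)^{1+\gamma}\,t.\label{eq:t}
\end{align}
The $S$-wave hyperfine splittings are rescaled by the same factor as $t$. In the $P$ wave we drop $V_4$, whose measured effect is below about $1$ MeV in both quarkonia.

Let $a_\pm=(a_c\pm a_b)/2$. The offsets $\Delta M=M-\bar M_{1P}$ of the unmixed states are
\begin{equation}\label{eq:02}
\Delta M_{0^+}=-2a_+-4t_{c\bar b},\qquad \Delta M_{2^+}=a_+-\tfrac25t_{c\bar b}.
\end{equation}
Those of the axial states are the eigenvalues of
\begin{equation}\label{eq:mix}
\begin{pmatrix}0&\sqrt2\,a_-\\ \sqrt2\,a_-&-a_++2t_{c\bar b}\end{pmatrix}
\end{equation}
in the basis $({}^1P_1,{}^3P_1)$. The heavier state is $|1^+_2\rangle=\cos\theta\,|{}^1P_1\rangle+\sin\theta\,|{}^3P_1\rangle$, with $\tan2\theta=2\sqrt2\,a_-/(a_+-2t_{c\bar b})$.

The Thomas term $\tau$ is the only matrix element here that equal-mass splittings do not measure. It is bounded by the spin-averaged spacings.

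\textbf{Theorem 2.} \emph{For the potentials (\ref{eq:V}) with $G\ge D$, the $1P$ state satisfies}
\begin{equation}\label{eq:thomas}
\mu\,GD\le\langle V'/r\rangle\le\mu\,G^2.
\end{equation}

\emph{Proof.} Set $2\mu=1$ and $h=h_P$. Integration by parts gives $2\langle hf\rangle=\langle f'+4f/r\rangle$. The choices $f=1/r$, $1/r^3$ and $h/r^2$ yield
\begin{gather}
2\langle h/r\rangle=3\langle r^{-2}\rangle,\qquad 2\langle h/r^3\rangle=\langle r^{-4}\rangle,\nonumber\\
\langle h'/r^2\rangle=2\langle h^2/r^2\rangle-\langle r^{-4}\rangle.
\end{gather}
Dividing Eq.~(\ref{eq:h1}) by $r$ and integrating gives $\langle h'/r^2\rangle=4\langle h/r^3\rangle-\langle V'/r\rangle$. Therefore
\begin{equation}
\langle V'/r\rangle=3\langle r^{-4}\rangle-2\langle h^2/r^2\rangle.
\end{equation}
By Eq.~(\ref{eq:ric}), the $S$-wave trial function $v/r$ obeys $H_0(v/r)=(E_{1P}-2h/r)\,v/r$. The variational principle gives $\langle r^{-4}\rangle\le Gy$, where $y=\langle r^{-2}\rangle$. Also $\langle h^2/r^2\rangle\ge\langle h/r\rangle^2=9y^2/4$. Hence
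\begin{equation}
\langle V'/r\rangle\le3Gy-\tfrac92y^2\le\tfrac12G^2.
\end{equation}

For the lower bound take $\psi=rv$, so that $(H_0-E_{1P})\psi=-2(v'+v/r)$. The overlap of this function with $\psi$ is $-1$. Its squared norm is $4\langle\bm p^2\rangle=2\langle rV'\rangle$. As $H_0$ has no spectrum between $E_{1S}$ and $E_{2S}$, the form $(H_0-E_{1S})(H_0-E_{2S})$ is nonnegative. Evaluated on $\psi$, it gives
\begin{equation}
2\langle rV'\rangle\ge GD\langle r^2\rangle+G-D\ge GD\langle r^2\rangle.
\end{equation}
Since $V'/r$ decreases and $r^2$ increases, Chebyshev's inequality gives $\langle V'/r\rangle\langle r^2\rangle\ge\langle rV'\rangle$. Thus $\langle V'/r\rangle\ge GD/2$. \hfill$\square$

The upper bound uses no property of the shape of $V$, and the lower bound only that $V'/r$ does not increase. In this wider class both are sharp, being equalities for the harmonic oscillator.

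\section{Results}\label{results}

The inputs are listed in Table~\ref{tab:in}. The quarkonium masses, $M_{B_c}=6274.47(32)$ MeV and $M_{B_c(2S)}=6871.2(1.0)$ MeV are from Ref.~\cite{PDG}. We also use $M_{B_c^*(2S)}-M_{B_c^*}=566.3(6)$ MeV \cite{LHCb19} and the ATLAS splitting. In terms of the $\chi_J$ masses,
\begin{align}
a&=(5M_2-3M_1-2M_0)/12,\nonumber\\
t&=5(3M_1-2M_0-M_2)/72.
\end{align}

\begin{table}[t]
\caption{\label{tab:in} Experimental inputs, in MeV except for $\rho$.}
\begin{tabular}{c|c|c|c}
\hline
 & $c\bar c$ & $c\bar b$ & $b\bar b$\\
\hline
$\bar M_{1S}$ & 3068.7 & 6322.8(1.5) & 9445.0\\
$G+D$ & 605.3 & 573.9(5) & 572.3\\
$G$ & 456.6 & -- & 454.8\\
$\rho$ & 0.7543(3) & -- & 0.7946(16)\\
$a$ & 34.95 & -- & 13.65\\
$t$ & 10.17 & -- & 3.28\\
\hline
\end{tabular}
\end{table}

Theorem 1 places $\rho_{c\bar b}$ between the two measured ratios. Since $\bar M_{1P}=\bar M_{1S}+\rho\,(G+D)$, we obtain $433\le G\le456$ MeV and
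\begin{equation}\label{eq:window}
6756(2)\text{ MeV}\le\bar M_{1P}\le6779(2)\text{ MeV},
\end{equation}
where the errors are experimental. No quark mass or potential parameter enters. The hypotheses can accommodate all the spacings used: for the Cornell potential $\rho$ covers the range from $0.585$ to $1$, and $A$ and $R$ also fix the energy scale. The matrix (\ref{eq:mix}) has a vanishing diagonal element, so for any spin-orbit and tensor forces
\begin{equation}
M_{1^+_2}\ge6756(2)\text{ MeV},\quad M_{1^+_1}\le6779(2)\text{ MeV}.
\end{equation}
These bounds are exact in the model of Sec.~\ref{model}. The remaining numbers involve expansions, and their errors are estimates.

We first locate the centroid inside the interval. We take $m_c=1.48$ GeV and $m_b=4.88$ GeV \cite{EQ}, so that $\delta=0.535$ and $\mu=1.136$ GeV. The measured ratios are close to the value $0.743$ of the logarithmic potential, which has $p=1$. We therefore expand about one power $p_0\le3/2$, and take $\lambda\propto\mu^\sigma$ with $0<\sigma\le1$. Flavor independence is the case $\sigma=1$.

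By scaling, a small admixture of the power $p$ changes $\rho$ by a multiple of $\mu^\beta$, where $\beta=\sigma(p-p_0)/(3-p_0)$ and so $|\beta|\le1$. By Theorem 1 this term is a nonnegative multiple of $\mu^\beta/\beta$. It is therefore concave in $\mu$ and convex in $1/\mu$. To first order in all admixtures,
\begin{equation}
\frac{m_c}{m_b+m_c}\le\frac{\rho_{c\bar b}-\rho_{c\bar c}}{\rho_{b\bar b}-\rho_{c\bar c}}\le\frac12.
\end{equation}
This gives $\bar M_{1P}=6764\pm3$ MeV, with $G=441$ MeV and $D=133$ MeV at the center.

Next we need the reference values of $a$ and $t$. For power-law potentials and couplings each matrix element $O$ is a power of $\mu$, and then
\begin{equation}\label{eq:int}
O=O_{c\bar c}^{1-\xi}\,O_{b\bar b}^{\xi},\qquad \xi=\frac{\ln(1+\delta)}{\ln(m_b/m_c)}=0.359.
\end{equation}
A scaling violation of relative size $\epsilon\,(\mu/\mu_{c\bar b})^\beta$ is mostly absorbed by the inputs. To first order it leaves the relative error
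\begin{equation}
\epsilon\,[\,(1-\xi)(1+\delta)^{-\beta}+\xi(1-\delta)^{-\beta}-1\,].
\end{equation}
The bracket lies between $0$ and $0.19$ for $|\beta|\le1$, a range that includes relativistic corrections proportional to $1/\mu$. We assign $10\%$ errors. This covers $|\epsilon|\le0.5$, and exceeds the expected size $\delta^2v^2$ of the asymmetric relativistic terms, with quark velocity $v^2\lesssim0.3$. The results are $a=24.9(2.5)$ MeV and $t=6.8(7)$ MeV.

\begin{table}[t]
\caption{\label{tab:hf} Hyperfine splittings (in MeV). The $c\bar b$ prediction follows from Eqs.~(\ref{eq:t}) and (\ref{eq:int}), with errors from the inputs, $\gamma$ and $m_b/m_c$. In the last row the threshold shift of Ref.~\cite{ELQ} is removed from the charmonium input.}
\begin{tabular}{c|c|c|c|c}
\hline
 & $c\bar c$ & $b\bar b$ & $c\bar b$ predicted & $c\bar b$ expt.\\
\hline
$1S$ & 112.8 & 61.7 & 63(4) & 64.5(2.0)\\
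$2S$ & 48.4 & 24.4 & 26(2) & 34.1(2.3)\\
$2S$, corrected & 69.3 & 24.4 & 33(3) & 34.1(2.3)\\
\hline
\end{tabular}
\end{table}

The measured hyperfine splittings test this procedure. We use $m_b/m_c=3.3(3)$ and $\gamma=0.1(1)$. The latter covers the tree-level value $0$ and the value $0.15$ implied by the leading running $c_i\propto\alpha_s(m_i)^{9/25}$ \cite{EH}. As Table~\ref{tab:hf} shows, the $1S$ result agrees with ATLAS, whereas Ref.~\cite{CCL} gave $53$ MeV. The $2S$ result is $8$ MeV too low. Open-charm channels were calculated to reduce the $\psi(2S)$--$\eta_c(2S)$ splitting by $20.9$ MeV \cite{ELQ}, and undoing this shift removes the discrepancy.

Two effects outside our model enter the centroid. The first is this threshold shift. Raising the $\psi(2S)$ by $20.9$ MeV lowers the left end of Eq.~(\ref{eq:window}) by $11$ MeV and the central value by $7$ MeV, which we take as an error. The second is recoil. In a Coulomb potential, the spin-averaged levels at fixed $\mu$ depend on the total mass through $-E^2/[2(m_b+m_c)]$ at leading order \cite{BG}. A term of this form moves $\bar M_{1P}$ by $\delta^2GD/(8\mu)\approx2$ MeV relative to the reference system. We double this, since the potential is not Coulombic. Adding the errors of $3$, $7$ and $4$ MeV and the experimental $2$ MeV in quadrature gives
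\begin{equation}\label{eq:cog}
\bar M_{1P}=6764(9)\text{ MeV}.
\end{equation}

For the Thomas term write $\tau=\zeta G^2/(8\mu)$. At the central spacings Theorem 2 gives $0.30\le\zeta\le1$, or $6.4\le\tau\le21.4$ MeV. With the other inputs fixed, $\theta$ varies only from $33^\circ$ to $25^\circ$ over this whole range, and $M_{2^+}-M_{0^+}$ from $88$ to $76$ MeV.

To choose a central value we use two known cases. The Coulomb potential has $(\rho,\zeta)=(1,8/27)$. For $\bm p^2+\ln r$ the $1S$, $1P$, $1D$ and $2S$ levels are $1.044$, $1.641$, $2.013$ and $1.847$ \cite{Hall}. There $e^{E}$ is almost linear in $l$, which gives $3\langle V'/r\rangle=dE/dl=0.450$ at $l=1$, and $(\rho,\zeta)=(0.743,0.84)$. At $\rho_{c\bar b}=0.769$ we adopt $\zeta=0.8(1)$, or $\tau=17.1(2.1)$ MeV.

Equations~(\ref{eq:ai}) and (\ref{eq:t}) then give $a_+=20.7$, $a_-=6.3$ and $t_{c\bar b}=4.7$ MeV. The value of $a_-$ is a difference of two terms near $20$ MeV, so we give it a further error of $2$ MeV for higher orders. The offsets and the mixing angle are listed in Table~\ref{tab:err}.

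\begin{table}[t]
\caption{\label{tab:err} Offsets from the centroid (in MeV), the mixing angle, and their estimated errors.}
\begin{tabular}{c|c|c|c|c|c}
\hline
 & $0^+$ & $1^+_1$ & $1^+_2$ & $2^+$ & $\theta$ (deg)\\
\hline
value & $-60.2$ & $-16.3$ & $4.9$ & $18.9$ & $28.7$\\
\hline
$a$ & 5.1 & 3.7 & 1.2 & 2.5 & 0.1\\
$t$ & 1.9 & 0.7 & 0.2 & 0.2 & 1.1\\
$\zeta$ & 1.2 & 1.7 & 1.1 & 0.6 & 1.5\\
$\gamma$ & 0.9 & 3.3 & 2.3 & 0.8 & 3.5\\
$m_b/m_c$ & 1.8 & 0.2 & 0.2 & 0.4 & 0.4\\
$a_-$ & 0 & 2.4 & 2.4 & 0 & 4.1\\
\hline
total & 5.9 & 5.8 & 3.7 & 2.7 & 5.7\\
\hline
\end{tabular}
\end{table}

\begin{table}[t]
\caption{\label{tab:all} $B_c(1P)$ masses (in MeV). Our errors combine Eq.~(\ref{eq:cog}) and Table~\ref{tab:err}. The errors of Ref.~\cite{CCL} are added in quadrature. QM is the quark model.}
\begin{tabular}{c|c|c|c|c}
\hline
$J^P$ & this work & DSBSE \cite{CCL} & lQCD \cite{Mathur} & QM \cite{Li}\\
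\hline
$0^+$ & 6704(11) & 6703(15) & 6712(19) & 6714\\
$1^+_1$ & 6748(11) & 6745(18) & 6736(18) & 6757\\
$1^+_2$ & 6769(10) & 6781(17) & -- & 6776\\
$2^+$ & 6783(9) & 6793(15) & -- & 6787\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:all} compares the masses with earlier work. They agree with the DSBSE and lQCD values, and our estimated errors are about $30$--$45\%$ smaller. The centroid error cancels in the splittings, $M_{2^+}-M_{0^+}=79(8)$ MeV and $M_{1^+_2}-M_{1^+_1}=21(9)$ MeV, for which Ref.~\cite{CCL} has $90$ and $36$ MeV. The angle $\theta=29(6)^\circ$ agrees with the quenched lattice value of about $33^\circ$ \cite{Davies} and disfavors values near $50^\circ$.

The LHCb peaks were not used as inputs. Decays through the $B_c^*$ appear $64.5$ MeV below the true mass, because the soft photon is lost. We expect such lines at $6683$, $6704$ and $6718$ MeV, around the lower LHCb peak, and a scalar line at $6639$ MeV. The two direct lines, at $6748$ and $6769$ MeV, lie on either side of the upper peak.

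\section{Summary}\label{summary}

We have proved two inequalities for all positive superpositions of power-law potentials between Coulomb and linear. The first makes the ratio of the $1P$--$1S$ and $2S$--$1S$ spacings monotonic in the reduced mass. Together with the completed $S$-wave multiplets, it confines the $B_c(1P)$ centroid to an interval of $23$ MeV, with no fitted parameter. The second bounds the Thomas precession term by the same spacings, and so limits the one matrix element of the $B_c$ fine structure that the quarkonium splittings do not supply.

These are theorems about the Schr\"odinger description and not about full QCD. The threshold, relativistic and interpolation errors have been estimated rather than bounded. With them we obtain the four $1P$ masses to $9$--$11$ MeV, their offsets from the centroid to $3$--$6$ MeV, and the mixing angle to $6^\circ$. A measurement that resolves the $B_c\gamma$ lines will test all of these values.

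\begin{thebibliography}{99}
\bibitem{CDF} F. Abe \emph{et al.} (CDF), Phys. Rev. Lett. \textbf{81}, 2432 (1998).
\bibitem{CMS} A. M. Sirunyan \emph{et al.} (CMS), Phys. Rev. Lett. \textbf{122}, 132001 (2019).
\bibitem{LHCb19} R. Aaij \emph{et al.} (LHCb), Phys. Rev. Lett. \textbf{122}, 232001 (2019).
\bibitem{ATLAS} ATLAS Collaboration, arXiv:2605.16228.
\bibitem{LHCb25} R. Aaij \emph{et al.} (LHCb), arXiv:2507.02149.
\bibitem{EQ} E. J. Eichten and C. Quigg, Phys. Rev. D \textbf{49}, 5845 (1994).
\bibitem{Fulcher} L. P. Fulcher, Phys. Rev. D \textbf{60}, 074006 (1999).
\bibitem{EFG} D. Ebert, R. N. Faustov and V. O. Galkin, Phys. Rev. D \textbf{67}, 014027 (2003).
\bibitem{Godfrey} S. Godfrey, Phys. Rev. D \textbf{70}, 054017 (2004).
\bibitem{Li} Q. Li \emph{et al.}, Phys. Rev. D \textbf{99}, 096020 (2019).
\bibitem{KR} M. Karliner and J. L. Rosner, Phys. Rev. D \textbf{98}, 074026 (2018).
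\bibitem{Aliev} T. M. Aliev, S. Bilmis and M. Savci, arXiv:2607.00593.
\bibitem{Mony} Christas Mony A. and R. Dhir, arXiv:2604.04846.
\bibitem{Mathur} N. Mathur, M. Padmanath and S. Mondal, Phys. Rev. Lett. \textbf{121}, 202002 (2018).
\bibitem{CCL} M. Chen, L. Chang and Y.-X. Liu, Phys. Rev. D \textbf{101}, 056002 (2020).
\bibitem{Kwong} W. Kwong and J. L. Rosner, Phys. Rev. D \textbf{44}, 212 (1991).
\bibitem{BM} R. A. Bertlmann and A. Martin, Nucl. Phys. B \textbf{168}, 111 (1980).
\bibitem{Bagan} E. Bagan \emph{et al.}, Z. Phys. C \textbf{64}, 57 (1994).
\bibitem{QR} C. Quigg and J. L. Rosner, Phys. Rep. \textbf{56}, 167 (1979).
\bibitem{BGM} B. Baumgartner, H. Grosse and A. Martin, Phys. Lett. B \textbf{146}, 363 (1984).
\bibitem{GM} H. Grosse and A. Martin, \emph{Particle Physics and the Schr\"odinger Equation} (Cambridge University Press, 1997).
\bibitem{EF} E. Eichten and F. Feinberg, Phys. Rev. D \textbf{23}, 2724 (1981).
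\bibitem{PV} A. Pineda and A. Vairo, Phys. Rev. D \textbf{63}, 054007 (2001).
\bibitem{Gromes} D. Gromes, Z. Phys. C \textbf{26}, 401 (1984).
\bibitem{PDG} S. Navas \emph{et al.} (Particle Data Group), Phys. Rev. D \textbf{110}, 030001 (2024).
\bibitem{ELQ} E. J. Eichten, K. Lane and C. Quigg, Phys. Rev. D \textbf{69}, 094019 (2004).
\bibitem{EH} E. Eichten and B. Hill, Phys. Lett. B \textbf{243}, 427 (1990).
\bibitem{BG} W. A. Barker and F. N. Glover, Phys. Rev. \textbf{99}, 317 (1955).
\bibitem{Hall} R. L. Hall, arXiv:math-ph/0004010.
\bibitem{Davies} C. T. H. Davies \emph{et al.}, Phys. Lett. B \textbf{382}, 131 (1996).
\end{thebibliography}

\end{document}
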